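\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of consistency for intermittent estimation
of stationary time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a real-valued time series is stationary and square integrable,
and that its law is unknown. Morvai and Weiss gave an estimator of the
conditional mean of the next observation which is strongly consistent along a
sequence of stopping times whenever the conditional mean given the infinite
past is almost surely continuous. We give a short, self-contained proof of this
theorem in its full generality. The proof confines the estimate and its target
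to one small interval, determined by a single quantized block. It needs neither
a limiting process nor the martingale convergence theorem. The accompanying
theorems on $L_2$ consistency and on the growth of the stopping times follow in
a few more lines.
\end{abstract}

\section{Introduction}

Given observations $X_0,\dots,X_n$ of a square integrable time series, the best
mean square forecast of $X_{n+1}$ is $E(X_{n+1}|X_0,\dots,X_n)$. Cover
\cite{Cover75} asked whether this forecast can be learned from the data, with
an error tending to zero almost surely, when one knows only that the process is
binary, stationary and ergodic. Bailey \cite{Bailey76} and Ryabko
\cite{Ryabko88} showed that it cannot.

The answer changes if the forecaster may choose when to forecast. Morvai
\cite{Morvai03} obtained consistency for binary processes along very sparse
stopping times. Under a continuity assumption, Morvai and Weiss achieved much
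slower growth of the stopping times, first for binary processes \cite{MW03} and
then for real-valued ones \cite{MW04}. Further intermittent estimators are
studied in \cite{MW05} and \cite{MW21}. Our subject is the main theorem of
\cite{MW04}.

The proof in \cite{MW04} constructs a limiting past
$\tilde X_{-n}=\lim_j X_{\zeta_j-n}$, where the $\zeta_j$ are the stopping
times, and applies the continuity assumption at this random point. One must
show that the limit exists (Lemma~2 there). One must also show that it has the
law of the original past (Lemma~3 there), which requires ruling out escape
through the endpoints of the quantization intervals. The target is then
compared with the limit by means of the martingale convergence theorem. The
proof in \cite{MW05} follows the same plan. The argument closest to ours is the
one for binary processes in \cite{MW03}. It too uses a limiting past, although
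no endpoint problem arises there, and it bounds the target directly by the
oscillation of the conditional probability on a cylinder.\footnote{This
comparison does not cover the proofs in \cite{MW21}, which we have not seen.}

The simplification offered here is to apply continuity at the \emph{original}
past, before any stopping time is considered. This shows that the conditional
mean is nearly constant on most cells of a sufficiently fine fixed partition.
From some stage on, the stopping rule always returns to the same cell of that
partition, so both the estimate and its target stay near the same constant.
The limiting past, the two lemmas about it and the martingale convergence
argument all drop out.

The two facts that we retain from \cite{MW04} are that the process seen from a
stopping time $\zeta_j$ has the original law, and that the prediction errors at
these times are orthogonal and average to zero. Both are proved below by
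classical arguments. Nothing beyond elementary measure theory and conditional
expectation is assumed.

\section{Definition of the Estimator and Main Results}

The setting and the three theorems of this section are those of \cite{MW04}.
As usual, we extend the stationary process to a two-sided one,
$\{X_n\}_{n=-\infty}^{\infty}$, and write $X_m^n=(X_m,\dots,X_n)$. Ergodicity
is not assumed.

Fix partitions $\mathcal P_k$ of $\R$ into finitely or countably many
intervals, each partition refining the previous one. Write $[x]^k$ for the
member of $\mathcal P_k$ containing $x$, apply this notation to blocks
coordinatewise, and suppose that
\begin{equation}\label{shrink}
\diam([x]^k)\to 0\quad\mbox{as $k\to\infty$, for each $x\in\R$.}
\end{equation}
Fix also integers $1\le l_k\le k$ which are nondecreasing and tend to infinity.
Starting from $\zeta_0=0$, put $\zeta_k=\zeta_{k-1}+\eta_k$, where
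\begin{equation}\label{stop}
\eta_k=\min\bigl\{t>0:\
[X_{\zeta_{k-1}-l_k+1+t}^{\zeta_{k-1}+t}]^k=
[X_{\zeta_{k-1}-l_k+1}^{\zeta_{k-1}}]^k\bigr\}.
\end{equation}
Since $\zeta_{k-1}\ge k-1\ge l_k-1$, no negative index occurs in (\ref{stop}),
and $\{\zeta_k=n\}\in\sigma(X_0^n)$. The estimate and its target are
\[
g_k=\frac1k\sum_{j=0}^{k-1}X_{\zeta_j+1}
\qquad\mbox{and}\qquad
g_k^*=E(X_{\zeta_k+1}|X_0^{\zeta_k}).
\]
The distance between two pasts $x=(\dots,x_{-1},x_0)$ and
$y=(\dots,y_{-1},y_0)$ is
\[
d^*(x,y)=\sum_{i=0}^{\infty}2^{-i-1}
\frac{|x_{-i}-y_{-i}|}{1+|x_{-i}-y_{-i}|}.
\]

\begin{definition}\label{cont}
We call $E(X_1|X_{-\infty}^0)$ almost surely continuous if it has a version
$e(X_{-\infty}^0)$ such that the restriction of $e$ to some set $C$ with
$P(X_{-\infty}^0\in C)=1$ is $d^*$-continuous.
\end{definition}

The main result is pointwise consistency.

\begin{theorem}[Morvai and Weiss]\label{main}
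If $\{X_n\}$ is stationary, $E(X_0^2)<\infty$, and $E(X_1|X_{-\infty}^0)$ is
almost surely continuous, then $|g_k-g_k^*|\to0$ almost surely.
\end{theorem}

The same tools give its two companions, neither of which involves continuity.

\begin{theorem}[Morvai and Weiss]\label{mean}
If $\{X_n\}$ is stationary and $E(X_0^2)<\infty$, then
$E(|g_k-g_k^*|^2)\to0$.
\end{theorem}

\begin{theorem}[Morvai and Weiss]\label{growth}
Suppose that $\{X_n\}$ is stationary, every $\mathcal P_k$ is finite, and
$\epsilon>0$ satisfies $\sum_k(k+1)2^{-l_k\epsilon}<\infty$. Then, almost
surely, $\zeta_k<|\mathcal P_k|^{l_k}2^{l_k\epsilon}$ for all large $k$.
\end{theorem}

\section{Auxiliary Results}

We take the $X_n$ to be the coordinates on $\R^{\Z}$. The shift $T$, given by
$X_n\circ T=X_{n+1}$, is invertible and preserves $P$. For $k\ge1$, a
\emph{$k$-cell} is a nonempty level set of the quantized block
$[X_{-l_k+1}^0]^k$. The $k$-cells form a countable partition of $\R^{\Z}$,
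which becomes finer as $k$ increases.

Let $\tau_k(\omega)$ be the least $t>0$ for which $T^t\omega$ lies in the
$k$-cell of $\omega$. Put $R_k\omega=T^{\tau_k(\omega)}\omega$ and
$S_k\omega=T^{\zeta_k(\omega)}\omega$. Then $S_0$ is the identity, and
(\ref{stop}) says that
\begin{equation}\label{compose}
\eta_k=\tau_k\circ S_{k-1},\qquad S_k=R_k\circ S_{k-1}.
\end{equation}

Our first lemma corresponds to Lemma~1 of \cite{MW04}. Its proof is the
classical argument for Poincar\'e recurrence and for Kakutani's induced
transformations \cite{Kakutani43}; see also \cite{GHZ76}.

\begin{lemma}\label{preserve}
Each $\zeta_k$ is almost surely finite, and each $S_k$ preserves $P$.
\end{lemma}

\begin{proof}
By (\ref{compose}) and induction, it suffices to prove the same for $\tau_k$
and $R_k$. If $A$ is a $k$-cell, the sets $T^t(A\cap\{\tau_k=\infty\})$,
$t\ge0$, are disjoint and equally probable, hence null. So $\tau_k<\infty$
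almost surely.

The sets $V_t=T^t\{\tau_k=t\}$, $t\ge1$, are also disjoint: if $\omega\in V_t$,
then $t$ is the least positive integer for which $T^{-t}\omega$ lies in the
$k$-cell of $\omega$. Thus for every event $B$,
\[
P(R_k\in B)=\sum_{t\ge1}P(\{\tau_k=t\}\cap T^{-t}B)
=\sum_{t\ge1}P(V_t\cap B)\le P(B).
\]
The same inequality for the complement of $B$ gives equality.
\end{proof}

From now on we ignore the null set on which some $\zeta_k$ is infinite. For
$j\ge m$, the map $R_j$ keeps each point in its $j$-cell, and hence in its
$m$-cell. Therefore, for every $m$-cell $A$,
\begin{equation}\label{frozen}
\{S_m\in A\}=\{S_j\in A\}\in\sigma(X_0^{\zeta_j})
\qquad\mbox{for all $j\ge m$.}
\end{equation}
The measurability holds because $\zeta_j\ge j\ge l_m$, so the last $l_m$
coordinates up to time $\zeta_j$ have been observed.

Put $Y=E(X_1|X_{-\infty}^0)$ and $Y_j=Y\circ S_j$. The second lemma expresses
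both $g_k$ and $g_k^*$ through the $Y_j$. The decomposition is that of
\cite{MW04}. For the strong law we include Rajchman's argument along the
squares (cf.\ \cite[Theorem~5.1.2]{Chung74}).

\begin{lemma}\label{noise}
If $E(X_0^2)<\infty$, then $g_j^*=E(Y_j|X_0^{\zeta_j})$, and
\[
g_k-\frac1k\sum_{j=0}^{k-1}Y_j\to0
\quad\mbox{almost surely and in $L_2$.}
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{preserve}, $X_{\zeta_j+1}$ and $Y_j$ are square integrable, and
the differences $\Gamma_j=X_{\zeta_j+1}-Y_j=(X_1-Y)\circ S_j$ have a common
second moment $v<\infty$. Let $\mathcal F_j$ consist of the events $H$ such
that $H\cap\{\zeta_j=n\}\in\sigma(X_{-\infty}^n)$ for all $n$. Stationarity
gives $Y\circ T^n=E(X_{n+1}|X_{-\infty}^n)$, so for $H\in\mathcal F_j$,
\[
E(\Gamma_j1_H)=\sum_{n\ge0}
E\bigl((X_{n+1}-Y\circ T^n)1_{H\cap\{\zeta_j=n\}}\bigr)=0.
\]
Thus $E(\Gamma_j|\mathcal F_j)=0$. Since
$\sigma(X_0^{\zeta_j})\subseteq\mathcal F_j$, the first assertion follows.

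For $i<j$ we have $\zeta_i+1\le\zeta_j$, so $\Gamma_i$ is
$\mathcal F_j$-measurable and $E(\Gamma_i\Gamma_j)=0$. Hence
$U_k=\sum_{j<k}\Gamma_j$ satisfies $E((U_k/k)^2)=v/k\to0$. If $q(k)$ is the
largest square not exceeding $k$, then $k-q(k)\le2\sqrt k$, and
\[
E\left(\sum_{n\ge1}\frac{U_{n^2}^2}{n^4}
+\sum_{k\ge1}\frac{(U_k-U_{q(k)})^2}{k^2}\right)
\le\sum_{n\ge1}\frac{v}{n^2}+\sum_{k\ge1}\frac{2v}{k^{3/2}}<\infty.
\]
Almost surely the terms of both series on the left tend to zero, and then
$|U_k|/k\le|U_{q(k)}|/q(k)+|U_k-U_{q(k)}|/k\to0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

\begin{proof}
Fix $\epsilon>0$. Call a cell $A$ \emph{flat} if there is a constant $c$ such
that $|Y-c|\le\epsilon$ almost surely on $A$. Let $G_m$ be the union of the
flat $m$-cells. These events increase with $m$.

Take $e$ and $C$ from Definition~\ref{cont}, and let $\omega$ be a point whose
past $x$ belongs to $C$. The past $y$ of any point in the $m$-cell of $\omega$
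satisfies
\[
d^*(x,y)\le2^{-l_m}+\sum_{i\ge0}2^{-i-1}\min\{1,\diam([x_{-i}]^m)\},
\]
and this bound tends to zero by (\ref{shrink}). As $e|_C$ is continuous at $x$
and almost every past is in $C$, the cell is flat for large $m$, with $c=e(x)$.
Hence $P(G_m)\to1$.

Now fix a flat $m$-cell $A$, with constant $c$, and put $H=\{S_m\in A\}$. Let
$j\ge m$. Since $S_j$ preserves $P$, we may compose the almost sure inequality
$1_A|Y-c|\le\epsilon$ with $S_j$. By (\ref{frozen}), this gives
\begin{equation}\label{first}
1_H|Y_j-c|\le\epsilon\quad\mbox{almost surely.}
\end{equation}
Also $H\in\sigma(X_0^{\zeta_j})$ by (\ref{frozen}), so
\begin{equation}\label{second}
1_H|g_j^*-c|=\bigl|E\bigl(1_H(Y_j-c)\,\big|\,X_0^{\zeta_j}\bigr)\bigr|
\le\epsilon\quad\mbox{almost surely.}
\end{equation}
By (\ref{first}) and Lemma~\ref{noise}, $\limsup_k|g_k-c|\le\epsilon$ almost
surely on $H$. Together with (\ref{second}), this yields
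$\limsup_k|g_k-g_k^*|\le2\epsilon$ almost surely on $H$. Taking the union over
the countably many flat $m$-cells, we obtain
\[
P\Bigl(\limsup_{k\to\infty}|g_k-g_k^*|\le2\epsilon\Bigr)
\ge P(S_m\in G_m)=P(G_m).
\]
Let $m\to\infty$, and then let $\epsilon\to0$ along a sequence.
\end{proof}

\section{Proof of Theorem~\ref{mean}}

Here the same argument is run with the $L_2$ norm $\|\cdot\|$.

\begin{proof}
The $\sigma$-fields generated by the $m$-cells increase with $m$. Together they
generate $\sigma(X_{-\infty}^0)$, since by (\ref{shrink}) each $X_{-i}$,
$i\ge0$, is a pointwise limit of functions constant on $m$-cells. Given
$\epsilon>0$, we can therefore choose $m$ and a function $h\in L_2$, constant
on $m$-cells, with $\|Y-h\|\le\epsilon$.

Put $Z=h\circ S_m$. For $j\ge m$, (\ref{frozen}) shows that $Z=h\circ S_j$ and
that $Z$ is $\sigma(X_0^{\zeta_j})$-measurable. By Lemmas~\ref{preserve}
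and~\ref{noise},
\[
\|g_j^*-Z\|=\|E(Y_j-Z|X_0^{\zeta_j})\|\le\|Y_j-Z\|=\|Y-h\|\le\epsilon.
\]
The bound on $\|Y_j-Z\|$ and Lemma~\ref{noise} also give
$\limsup_k\|g_k-Z\|\le\epsilon$. Thus $\limsup_k\|g_k-g_k^*\|\le2\epsilon$ for
every $\epsilon>0$.
\end{proof}

\section{Proof of Theorem~\ref{growth}}

We use the easy half of Kac's formula for mean return times \cite{Kac47}, and
include its proof. Compare the bounds on successive recurrence times in
\cite{MYA97}.

\begin{proof}
Let $A$ be a $k$-cell. The sets $T^t(A\cap\{\tau_k>t\})$, $t\ge0$, are
disjoint, because for $\omega$ in such a set, $t$ is the least nonnegative
integer with $T^{-t}\omega\in A$. Hence
\[
E(\tau_k1_A)=\sum_{t\ge0}P(A\cap\{\tau_k>t\})\le1.
\]
There are $N_k=|\mathcal P_k|^{l_k}$ such cells, so $E\eta_k=E\tau_k\le N_k$ by
(\ref{compose}) and Lemma~\ref{preserve}. Since $N_k$ is nondecreasing,
$E\zeta_k\le kN_k$, and Markov's inequality gives
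\[
P(\zeta_k\ge N_k2^{l_k\epsilon})\le k2^{-l_k\epsilon}.
\]
These probabilities are summable, so almost surely only finitely many of the
events occur.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bailey76}
D.~H. Bailey, \emph{Sequential Schemes for Classifying and Predicting Ergodic
Processes}, Ph.D. thesis, Stanford University, 1976.

\bibitem{Chung74}
K.~L. Chung, \emph{A Course in Probability Theory}, 2nd ed., Academic Press,
1974.

\bibitem{Cover75}
T.~M. Cover, Open problems in information theory, in \emph{1975 IEEE Joint
Workshop on Information Theory}, IEEE Press, 1975, 35--36.

\bibitem{GHZ76}
D.~Geman, J.~Horowitz and J.~Zinn, Recurrence of stationary sequences,
\emph{Ann. Probab.} 4 (1976), 372--381.

\bibitem{Kac47}
M.~Kac, On the notion of recurrence in discrete stochastic processes,
\emph{Bull. Amer. Math. Soc.} 53 (1947), 1002--1010.

\bibitem{Kakutani43}
S.~Kakutani, Induced measure preserving transformations,
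\emph{Proc. Imp. Acad. Tokyo} 19 (1943), 635--641.

\bibitem{Morvai03}
G.~Morvai, Guessing the output of a stationary binary time series, in
\emph{Foundations of Statistical Inference}, Physica-Verlag, 2003;
arXiv:0710.3760.

\bibitem{MW03}
G.~Morvai and B.~Weiss, Forecasting for stationary binary time series,
\emph{Acta Appl. Math.} 79 (2003), 25--34; arXiv:0710.5144.

\bibitem{MW04}
G.~Morvai and B.~Weiss, Intermittent estimation of stationary time series,
\emph{Test} 13 (2004), 525--542; arXiv:0711.0350.

\bibitem{MW05}
G.~Morvai and B.~Weiss, Inferring the conditional mean,
\emph{Theory Stoch. Process.} 11 (2005), 112--120; arXiv:0710.3757.

\bibitem{MW21}
G.~Morvai and B.~Weiss, Consistency, integrability and asymptotic normality for
some intermittent estimators, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 18
(2021), 1643--1667.

\bibitem{MYA97}
G.~Morvai, S.~Yakowitz and P.~Algoet, Weakly convergent nonparametric
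forecasting of stationary time series, \emph{IEEE Trans. Inform. Theory} 43
(1997), 483--498; arXiv:0805.3082.

\bibitem{Ryabko88}
B.~Ya. Ryabko, Prediction of random sequences and universal coding,
\emph{Problems Inform. Transmission} 24 (1988), 87--96.

\end{thebibliography}

\end{document}
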